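\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\numberwithin{Thm}{section}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\WW{\mathcal{W}}
\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\SL{\mathrm{SL}_2(\mathbf{C})}
\def\SO{\mathrm{SO}}

\title{Closed holomorphic Engel manifolds beyond prolongations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical closed holomorphic Engel manifolds, Cartan prolongations and Lorentz tubes, are $\CC\PP^1$-bundles, and it has been asked whether there are any others. We introduce a surgery on holomorphic Engel manifolds and use it to show that every finitely presented group is the fundamental group of a closed holomorphic Engel manifold which contains no rational curve, is not homotopy equivalent to a $\CC\PP^1$-bundle, and has dense characteristic leaves. We also prove an analogue of Vogel's existence theorem for connected sums of copies of $S^2\times S^6$ and $S^3\times S^5$: such a manifold underlies a holomorphic Engel manifold if and only if it is parallelizable. Finally, we write down an Engel structure on each Calabi--Eckmann manifold $S^3\times S^5$.
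\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex manifold of dimension $4$. A holomorphic plane field $\DD\subset TM$ is an \emph{Engel structure} if $\EE=[\DD,\DD]$ is a subbundle of rank $3$ and $[\EE,\EE]=TM$. The condition $[\WW,\EE]\subset\EE$ then singles out a line field $\WW\subset\DD$, whose integral curves form the \emph{characteristic foliation}. There is only one local model, namely $\CC^4_{(w,x,y,z)}$ with
\[
\DD_{st}=\ker(dy-z\,dx)\cap\ker(dz-w\,dx),\qquad \WW_{st}=\langle\partial_w\rangle .
\]

For real Engel structures the existence question is settled. By a theorem of Vogel \cite{vogel}, a closed orientable $4$-manifold has an orientable Engel structure exactly when it is parallelizable; see also \cite{cppp}. Open complex manifolds are also a rich source of examples. Extending work of Forstneri\v{c} \cite{forstneric} on contact structures, Coelho and Pia \cite{cp} found uncountably many Engel structures on $\CC^4$, and local $h$-principles are studied in \cite{gs}.

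Closed complex manifolds have seemed far more rigid. Two constructions are classical. The \emph{Cartan prolongation} of a contact $3$-manifold is its bundle of Legendrian directions, and the \emph{Lorentz tube} of a conformal $3$-manifold is its bundle of null directions. Both are holomorphic $\CC\PP^1$-bundles. Presas and Sol\'a Conde \cite{presas} proved that a projective Engel manifold is of one of these two kinds, provided that $\WW$ is a direct summand of $\DD$. They also remarked that Vogel's construction has no holomorphic adaptation. Coelho and Pia \cite[Section 1]{cp} state as an open problem whether a closed complex manifold can carry an Engel structure of any other kind.

If one asks only for a single example, there are elementary answers: a Hopf manifold, or a compact quotient of $\SL\times\CC$. These have very special topology, and they leave open the possibility of a short list of closed Engel manifolds. We show that no such list exists, even in the simply connected case. Throughout, closed manifolds are connected and Engel structures are holomorphic.

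\begin{Thm}\label{main1}
Let $G$ be a finitely presented group. There is a closed Engel manifold $(M,\DD)$ with $\pi_1(M)\cong G$ and the following properties:
\begin{enumerate}
\item every holomorphic map $\CC\PP^1\to M$ is constant;
\item $M$ is not homotopy equivalent to a holomorphic $\CC\PP^1$-bundle over a closed complex $3$-manifold;
\item the characteristic leaf through almost every point is dense in $M$.
\end{enumerate}
Moreover, there are smooth $8$-manifolds of infinitely many homotopy types, each of which underlies uncountably many pairwise non-isomorphic Engel manifolds with all these properties.
\end{Thm}

By (1), no finite unramified cover of $M$ is even bimeromorphic to a Cartan prolongation or a Lorentz tube.

The proof rests on a surgery which removes an elliptic curve tangent to $\DD$ and inserts a Hopf manifold of dimension $3$. Topologically it is the effect of attaching a round handle, and round handles are also the building blocks in \cite{vogel}. By keeping track of diffeomorphism types we obtain Vogel's criterion for an infinite family of manifolds. For $a,b\geq0$ let $M_{a,b}$ be the connected sum of $a$ copies of $S^2\times S^6$ and $b$ copies of $S^3\times S^5$.

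\begin{Thm}\label{main2}
The manifold $M_{a,b}$ admits a complex structure carrying an Engel structure if and only if it is parallelizable, that is, if and only if $b=a+1$.
\end{Thm}

On $M_{0,1}=S^3\times S^5$ one can even use the complex structures of Calabi and Eckmann \cite{ce}, and the Engel structure is then given by a formula.

\begin{Thm}\label{main3}
For every $\tau\in\CC\setminus\RR$, the Calabi--Eckmann manifold
\[
\big((\CC^2\setminus\{0\})\times(\CC^3\setminus\{0\})\big)/\CC,\qquad t\cdot(p,A)=(e^tp,e^{\tau t}A),
\]
admits an Engel structure.
\end{Thm}

None of our examples is K\"ahler, so they do not bear on the classification of projective Engel manifolds.

Several ingredients have precedents. In dimension $3$, and without distributions, a surgery of this kind involving Hopf surfaces was used by Tsuji \cite{tsuji} to construct complex structures on $S^3\times S^3$; see also Kato \cite{kato}. Prescribing a fundamental group by killing relators along tori is the strategy of Gompf \cite{gompf} in symplectic geometry. That every finitely presented group is the fundamental group of some closed complex manifold is due to Taubes \cite{taubes}, and a proof through hyperbolic geometry was given by Panov and Petrunin \cite{pp}. We do not use these results.

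\section{Surgery and holomorphic Engel structures}

The structure $\DD_{st}$ is invariant under translations in $x$. For every lattice $P\subset\CC$ it therefore descends to $(\CC/P)\times\CC^3$, where $x$ is the coordinate on the first factor and $(y,z,w)$ are coordinates on the second.

\begin{Def}
An embedded elliptic curve $C\cong\CC/P$ in an Engel manifold $(M,\DD)$ is \emph{standard} if, for some ball $B\subset\CC^3$ centred at $0$, the inclusion of $C=(\CC/P)\times\{0\}$ extends to a holomorphic embedding $(\CC/P)\times B\to M$ which pulls $\DD$ back to $\DD_{st}$.
\end{Def}

Compact curves do not have holomorphic tubular neighbourhoods in general. We will recognise standard curves by their symmetry.

\begin{Lem}\label{normal}
Let $\DD$ be an Engel structure on $(\CC/P)\times B$ which is invariant under translations of the first factor. If $C=(\CC/P)\times\{0\}$ is tangent to $\DD$ but not to $\WW$, then $C$ is standard.
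\end{Lem}

\begin{proof}
Let $V$ be the vector field generating the translations and let $p=(0,0)$. We first find coordinates centred at $p$ in which $\DD=\DD_{st}$ and $V=\partial_x$.

On the local leaf space $Q$ of $\WW$, the distribution $\EE$ induces a contact structure $\xi$, and $V$ induces a vector field $\bar V$ preserving $\xi$. At the image $\bar p$ of $p$, the vector $\bar V$ is non-zero and lies in $\xi$. Along a surface through $\bar p$ transverse to $\bar V$, choose a line field in $\xi$ which does not contain $\bar V_{\bar p}$. Extend it by the flow of $\bar V$ to a line field $\mathcal F\subset\xi$. Then $\bar V$ descends to a non-vanishing vector field on the local leaf space of $\mathcal F$. Choose centred coordinates $(x,y)$ on that surface in which this field is $\partial_x$, and pull them back.

A defining form of $\xi$ annihilates $\mathcal F$, so it is a combination of $dx$ and $dy$. It also annihilates $\bar V_{\bar p}$. Hence $\xi=\ker(dy-z\,dx)$ for a unique function $z$, and $z(\bar p)=0$. The contact condition says that $(x,y,z)$ are coordinates on $Q$. Since $dx(V)=1$, the form $dx$ does not vanish on $\DD$ near $p$, and so
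\[
\DD=\ker(dy-z\,dx)\cap\ker(dz-w\,dx)
\]
for a unique function $w$. The condition $[\DD,\DD]=\EE$ says that $dw$ does not vanish on $\WW$. Thus $(w,x,y,z)$ are coordinates. The flow of $V$ preserves $dx$, $dy$, $\EE$ and $\DD$, so it preserves $z$ and $w$. Therefore $V=\partial_x$, and $V_p\in\DD_p$ gives $w(p)=0$.

Let $B'$ be a small coordinate ball in the hypersurface $\{x=0\}$. Translating $B'$ defines an equivariant map $(\CC/P)\times B'\to(\CC/P)\times B$. It is the identity on $C$ and a local biholomorphism along $C$, hence an embedding after shrinking $B'$. The pull-back of $\DD$ equals $\DD_{st}$ near the origin, and therefore everywhere.
\end{proof}

Given a smooth $8$-manifold $M$ and an embedding $\varphi:S^1\times S^1\times D^6\to M$, the \emph{round surgery} along $\varphi$ is
\[
M_\varphi=\big(M\setminus\operatorname{int}\operatorname{im}\varphi\big)\cup_\varphi\big(D^2\times S^1\times S^5\big).
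\]
To \emph{twist} $\varphi$ means to replace it by $(\theta,t,v)\mapsto\varphi(\theta,t,R_\theta v)$, where $R$ is a non-contractible loop in $\SO(6)$.

\begin{Prop}\label{surgery}
Let $C\cong\CC/P$ be a standard curve in a closed Engel manifold $(M,\DD)$. Let $\mu\in P=\pi_1(C)$ be primitive and let $k\geq1$ be an integer. There is a closed Engel manifold $(M',\DD')$ containing a smooth hypersurface $H$ such that:
\begin{enumerate}
\item $M'\setminus H$ and $M\setminus C$ are isomorphic Engel manifolds, and $H$ is a Hopf manifold, covered by $\CC^3\setminus\{0\}$ and diffeomorphic to $S^1\times S^5$;
\item $M'$ is diffeomorphic to $M_\varphi$, where $\varphi$ parametrises a tubular neighbourhood of $C$ and maps the first circle to $\mu$; up to isotopy, replacing $k$ by $k+1$ twists $\varphi$;
\item $\pi_1(M')$ is the quotient of $\pi_1(M)$ by the normal closure of $\mu$;
\item every holomorphic $1$-form $\eta$ defined near $C$ extends across $H$ with at most a logarithmic pole, of constant residue $\frac1{2\pi i}\int_\mu\eta$.
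\end{enumerate}
\end{Prop}

We call this the \emph{surgery of order $k$ along $(C,\mu)$}. It takes place in an arbitrarily small neighbourhood of $C$.

\begin{proof}
The maps $(w,x,y,z)\mapsto(w/c^2,cx,y,z/c)$, $c\in\CC^*$, preserve $\DD_{st}$. So we may assume that $\mu=2\pi i$ and $P=2\pi i\ZZ+\nu\ZZ$ with $\operatorname{Re}\nu>0$.

Take a second copy of $(\CC^4,\DD_{st})$, with coordinates $(W,X,Y,Z)$. Write $U=(Y,Z,W)$ and
\[
\lambda*U=(\lambda^kY,\lambda^{k+1}Z,\lambda^{k+2}W),\qquad\lambda\in\CC.
\]
The map $\sigma(X,U)=(e^\nu X,e^{-\nu}*U)$ multiplies $dY-Z\,dX$ by $e^{-k\nu}$ and $dZ-W\,dX$ by $e^{-(k+1)\nu}$. It contracts $U$, so it acts freely and properly discontinuously on $\{U\neq0\}$. Hence
\[
N=\big(\CC\times(\CC^3\setminus\{0\})\big)/\langle\sigma\rangle
\]
is an Engel manifold, and $H=\{X=0\}\subset N$ is a Hopf manifold.

The map $u=(u_0,u_1,u_2)=X*U$ is well defined on $N$, and
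\[
(\log X,u):N\setminus H\longrightarrow(\CC/P)\times(\CC^3\setminus\{0\})
\]
is biholomorphic. We compose it with a linear automorphism $L_k$ of $\CC^3$ by setting
\begin{equation}\label{glue}
x=\log X,\qquad (y,z,w)=L_k(u)=\big(u_0,\ ku_0+u_1,\ k^2u_0+(2k+1)u_1+u_2\big).
\end{equation}
This is the map induced on $2$-jets by the substitution $X=e^x$, $y=X^kY$. A direct computation gives
\begin{align*}
dy-z\,dx&=X^k(dY-Z\,dX),\\
dz-w\,dx&=kX^k(dY-Z\,dX)+X^{k+1}(dZ-W\,dX).
\end{align*}
Thus \eqref{glue} is an isomorphism of Engel manifolds. For small $\varepsilon>0$, define $M'$ by gluing $M\setminus C$ to $\{|u|<\varepsilon\}\subset N$ along $\{0<|u|<\varepsilon\}$. The function $|u|$ separates points of $H$ from points of $M\setminus C$, so $M'$ is Hausdorff. This gives an Engel manifold satisfying (1).

Let $S^5\subset\CC^3$ be the sphere of radius $\varepsilon$. The map
\[
\CC\times(\RR/\ZZ)\times S^5\to N,\qquad(\zeta,t,v)\mapsto[e^{\nu t}\zeta,\ e^{-\nu t}*v],
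\]
is a diffeomorphism under which $u=\zeta*v$. It identifies $\{|u|\leq\varepsilon\}$ with $D^2\times S^1\times S^5$. Evaluating \eqref{glue} at $\zeta=e^{i\theta}$ shows that $M'\cong M_\varphi$ for
\[
\varphi(\theta,t,v)=\big(i\theta+\nu t,\ L_k(e^{i\theta}*v)\big),\qquad|v|\leq\varepsilon.
\]
In particular $M'$ is closed. When $k$ increases by one, the change in $L_k$ is absorbed by an isotopy, and $v$ is multiplied by an extra factor $e^{i\theta}$. This loop rotates three planes once each, so it is not contractible in $\SO(6)$. This proves (2).

Removing $C$ does not change the fundamental group, so (3) follows from (2) and van Kampen's theorem.

For (4), write $\eta=f\,dx+\sum_j f_j\,du_j$. Since $\CC/P$ is compact, the coefficients depend only on $u$. Near $H$ we therefore have $\eta=f(u)\,dX/X+\sum_jf_j(u)\,du_j$. As $u$ vanishes on $H$, the residue is $f(0)=\frac1{2\pi i}\int_\mu\eta$.
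\end{proof}

\begin{Lem}\label{betti}
If $M'$ is obtained from $M$ by surgeries along $m$ disjoint standard curves, then $b_4(M')=b_4(M)$ and $b_2(M')\geq m-b_1(M)$.
\end{Lem}

\begin{proof}
Let $M^\circ$ be the complement of the curves in $M$, which is also the complement of the new hypersurfaces in $M'$. With rational coefficients, the Thom isomorphism gives
\[
H_j(M,M^\circ)\cong H_{j-6}(S^1\times S^1)^m,\qquad H_j(M',M^\circ)\cong H_{j-2}(S^1\times S^5)^m.
\]
By the first formula, $H_j(M^\circ)\cong H_j(M)$ for $j\leq4$. By the second, $H_4(M^\circ)\cong H_4(M')$ and there is an exact sequence $H_2(M')\to\QQ^m\to H_1(M^\circ)$.
\end{proof}

\section{Proof of theorem \ref{main1}}

We need two results on lattices.

\begin{Thm}[Lubotzky, \cite{lubotzky}]\label{lub}
A cocompact lattice of isometries of hyperbolic $3$-space which is generated by reflections has a subgroup of finite index that maps onto a non-abelian free group.
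\end{Thm}

\begin{Thm}[Moore, \cite{moore}]\label{moo}
Let $\Gamma\subset\SL$ be a lattice and let $g\in\SL$ generate a subgroup with non-compact closure. Then right translation by $g$ is ergodic on $\Gamma\backslash\SL$.
\end{Thm}

Apply theorem \ref{lub} to the reflection group of the right-angled dodecahedron. Take the preimage in $\SL$ of the orientation-preserving part of the resulting subgroup. By Selberg's lemma it has a torsion-free subgroup of finite index. Since a non-abelian free group has subgroups of finite index and arbitrarily large rank, we obtain a torsion-free cocompact lattice $\Gamma\subset\SL$ and a surjection $\Gamma\to G$ with non-trivial kernel. Every non-trivial element of $\Gamma$ is diagonalisable, with eigenvalues off the unit circle.

As $\Gamma$ is finitely generated and $G$ is finitely presented, the kernel is the normal closure of finitely many non-trivial elements $\gamma_1,\dots,\gamma_n$. We allow repetitions, so $n$ can be made arbitrarily large without changing $\Gamma$.

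\subsection{The initial manifold}
The Lie algebra $\mathfrak g$ of $\SL\times\CC$ has a basis $h,e,f,r$, where $r$ is central and $h,e,f$ is the usual basis of $\mathfrak{sl}_2$:
\[
[h,e]=2e,\qquad[h,f]=-2f,\qquad[e,f]=h.
\]
Put $s=e+f$. This matrix has eigenvalues $\pm1$, so $\exp(2\pi is)=1$. Since $[h+r,s]=2(e-f)$, the left-invariant distributions
\[
\WW=\langle h+r\rangle\ \subset\ \DD=\langle h+r,s\rangle\ \subset\ \EE=\langle h+r,e,f\rangle
\]
form the flag of an Engel structure. It is the complexification of a familiar real one. For a lattice $\Lambda\subset\CC$, to be chosen below, it descends to the closed manifold
\[
M_0=(\Gamma\backslash\SL)\times(\CC/\Lambda),\qquad\pi_1(M_0)=\Delta:=\Gamma\times\Lambda.
\]
The left-invariant Maurer--Cartan form also descends, to a holomorphic $\mathfrak g$-valued $1$-form $\omega$ on $M_0$.

\begin{Lem}\label{orbits}
Let $v\in\langle h+r,s\rangle\setminus\langle h+r\rangle$ and $p\in\SL\times\CC$. Suppose that the discrete group
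\[
P=\{\zeta\in\CC:\ p\exp(\zeta v)p^{-1}\in\Delta\}
\]
has rank $2$. Then $\zeta\mapsto\Delta p\exp(\zeta v)$ embeds $\CC/P$ in $M_0$ as a standard curve. A loop $\mu\in P$ represents the conjugacy class of $p\exp(\mu v)p^{-1}$, and $\int_\mu\omega=\mu v$.
\end{Lem}

\begin{proof}
Only the fact that the curve is standard needs proof. Let $B$ be a small ball in a linear complement of $v$ in $\mathfrak g$. The map
\[
(\CC/P)\times B\to M_0,\qquad(\zeta,b)\mapsto\Delta p\exp(\zeta v)\exp(b),
\]
is well defined, and it is an embedding if $B$ is small enough. On the universal cover, translation of $\zeta$ by $\zeta_0$ corresponds to left multiplication by $p\exp(\zeta_0v)p^{-1}$. Hence the pull-back of $\DD$ is translation invariant, and lemma \ref{normal} applies.
\end{proof}

\subsection{The choice of curves}
We first represent the relators. Write
\[
\gamma_j=g_j\exp(\beta_js)g_j^{-1},\qquad\operatorname{Re}\beta_j>0.
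\]
The group $P_j=\{\zeta:g_j\exp(\zeta s)g_j^{-1}\in\Gamma\}$ contains $2\pi i$ and $\beta_j$, so it is a lattice. It meets $i\RR$ in $2\pi i\ZZ$, and hence has a basis $2\pi i,\delta_j$. We have $\beta_j\equiv l_j\delta_j$ modulo $2\pi i\ZZ$ for some integer $l_j$. The element $\mu_j=l_j\delta_j+2\pi i$ is primitive in $P_j$, has positive real part, and satisfies $\exp(\mu_js)=\exp(\beta_js)$. For any $t_j\in\CC$, lemma \ref{orbits} with $v=s$ and $p=(g_j,t_j)$ gives a standard curve
\[
C_j=\bar C_j\times\{t_j\}\subset M_0
\]
on which $\mu_j$ represents $(\gamma_j,0)$.

We must also kill $\Lambda$, and we choose it so that this is possible. Fix $c\in\CC\setminus\{0,\pm1\}$ and $c'$ with $c^2+c'^2=1$, and put
\[
v_c=c(h+r)+c's,\qquad\Lambda=c\,(2\pi i\ZZ+\beta_1\ZZ).
\]
The matrix $ch+c's$ has eigenvalues $\pm1$, so it equals $\kappa^{-1}s\kappa$ for some $\kappa\in\SL$. For $p=(g_1\kappa,t)$ we get
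\[
p\exp(\zeta v_c)p^{-1}=\big(g_1\exp(\zeta s)g_1^{-1},\ c\zeta\big).
\]
Hence lemma \ref{orbits} applies, with $P=2\pi i\ZZ+\beta_1\ZZ$. Let $C'$ be the curve obtained for $t=0$, and let $C''$ be the one obtained for some $t=t''\notin cP_1$. The primitive loop $\mu'=2\pi i$ on $C'$ represents $(1,2\pi ic)$. The primitive loop $\mu''=\beta_1$ on $C''$ represents $(\gamma_1,c\beta_1)$.

The curves $C'$ and $C''$ are disjoint. Indeed, if the parameters $\zeta'$ and $\zeta''$ gave the same point, the first component would give $\zeta'-\zeta''\in P_1$, and the second would give $t''\in c(\zeta'-\zeta'')+\Lambda\subset cP_1$. Since $v_c\notin\langle s,r\rangle$, neither curve is contained in any of the compact surfaces $\bar C_j\times(\CC/\Lambda)$. So they meet these surfaces in finitely many points, and we can choose $t_1,\dots,t_n$ such that all $n+2$ curves are pairwise disjoint.

Let $M$ be the result of surgeries of order $1$ along
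\[
(C_1,\mu_1),\ \dots,\ (C_n,\mu_n),\ (C',\mu'),\ (C'',\mu'').
\]
Denote the new hypersurfaces by $H_1,\dots,H_n,H',H''$ and their union by $H$. We regard $M^\circ=M\setminus H$ as an open subset of both $M$ and $M_0$. The chosen loops normally generate $\ker(\Gamma\to G)\times\Lambda$, so proposition \ref{surgery} gives $\pi_1(M)\cong G$.

\subsection{Properties (1)--(3)}
Let $\rho:\CC\PP^1\to M$ be holomorphic. If its image lies in $H$, it lifts to $\CC^3\setminus\{0\}$. If its image lies in $M^\circ\subset M_0$, it lifts to $\SL\times\CC$. In both cases $\rho$ is constant. Otherwise $\rho^{-1}(H)$ is finite and non-empty. Let $d_j,d',d''\geq0$ be the degrees of the divisors $\rho^*H_j,\rho^*H',\rho^*H''$. By proposition \ref{surgery}(4), the residue theorem for $\rho^*\omega$ reads
\[
\Big(\sum_jd_j\mu_j\Big)s+\big(2\pi i\,d'+\beta_1d''\big)v_c=0.
\]
The vectors $s$ and $v_c$ are linearly independent, and $\beta_1$ and all $\mu_j$ have positive real part. So all the degrees vanish, a contradiction. This proves (1).

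Let $E$ be a holomorphic $\CC\PP^1$-bundle over a closed complex $3$-manifold $Y$. The first Chern class of $E$ is non-zero on the fibres. The Leray--Hirsch theorem and Poincar\'e duality then give $b_2(E)=b_2(Y)+1$ and $b_4(E)=2b_2(Y)$, whence
\begin{equation}\label{bundle}
b_4(E)=2b_2(E)-2.
\end{equation}
By lemma \ref{betti}, $b_4(M)=b_4(M_0)$ and $b_2(M)\geq n+2-b_1(M_0)$. The Betti numbers of $M_0$ depend only on $\Gamma$. Therefore $M$ violates \eqref{bundle} for all large $n$, which proves (2).

The characteristic leaves of $M_0$ are the orbits of the complex flow of $h+r$. Choose $\lambda\in\Lambda$ with $\operatorname{Re}\lambda\neq0$. At time $\lambda$ the flow acts trivially on $\CC/\Lambda$, and by right translation by $\exp(\lambda h)$ on $\Gamma\backslash\SL$. By theorem \ref{moo}, the closure of the leaf through almost every point contains a whole fibre of $M_0\to\CC/\Lambda$. The flow permutes these fibres transitively, so this closure is $M_0$. The leaves meeting one of the $n+2$ curves fill a set of measure zero. Hence almost every point lies on a leaf which is contained in $M^\circ$ and dense there. Since $M^\circ$ is dense in $M$, this proves (3).

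\subsection{Distinguishing the examples}
We claim that the Engel manifold $M$ determines $\Lambda$ as a subset of $\CC$.

The complement of $M^\circ$ in $M_0$ has codimension $3$, so every holomorphic tensor on $M^\circ$ extends to $M_0$. There it has constant coefficients in the left-invariant frame. In particular, every holomorphic $4$-form on $M$ restricts to a multiple of the invariant volume form $\Omega$. In the coordinates of proposition \ref{surgery}, with $k=1$, the form $\Omega$ is a non-vanishing function of $u$ times
\[
dx\wedge du_0\wedge du_1\wedge du_2=X^5\,dX\wedge dY\wedge dZ\wedge dW.
\]
Thus $M$ has a non-zero holomorphic $4$-form, unique up to scale, and its zero set is $H$.

Now let $\Phi:M\to\tilde M$ be an isomorphism between the Engel manifolds built from parameters $c$ and $\tilde c$. By the above, $\Phi$ maps $M^\circ$ onto $\tilde M^\circ$. On both sets the Lie algebra of holomorphic vector fields is $\mathfrak g$, so $\Phi$ induces an automorphism of $\mathfrak g$. This automorphism preserves $\mathfrak{sl}_2$, the centre $\langle r\rangle$, and the characteristic line $\langle h+r\rangle$. It therefore multiplies $h$ and $r$ by the same scalar, and invariance of the Killing form shows that this scalar is $\pm1$. If $t$ is the coordinate on the factor $\CC$, it follows that $\Phi^*dt=\pm dt$. The group of periods of $dt$ on $M^\circ$ is $\Lambda$, so $\Lambda=\tilde\Lambda$, as claimed.

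Only finitely many values of $c$ give the same lattice. For each large $n$ we thus have uncountably many pairwise non-isomorphic Engel manifolds. There are only countably many closed smooth manifolds, so uncountably many of these examples are diffeomorphic to each other. Finally, $b_2(M)\geq n+2-b_1(M_0)$, so letting $n$ grow produces infinitely many homotopy types. The proof of theorem \ref{main1} is complete. \qed

\section{Construction of the simply connected families}

We turn to theorems \ref{main2} and \ref{main3}.

\subsection{Proof of theorem \ref{main2}}
The manifold $M_{a,b}$ is stably parallelizable and has Euler characteristic $2+2a-2b$. A closed stably parallelizable manifold of even dimension is parallelizable if and only if its Euler characteristic vanishes (see \cite{bk}). So $M_{a,b}$ is parallelizable exactly when $b=a+1$.

Suppose that $M_{a,b}$ carries an Engel structure. The flag $\WW\subset\DD\subset\EE$ expresses the top Chern class as a product of four classes of degree $2$. Since $H^4(M_{a,b};\ZZ)=0$, this product vanishes, and hence $b=a+1$.

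For the converse we need a topological lemma.

\begin{Lem}\label{sum}
Let $\varphi_1,\dots,\varphi_a$ be disjoint embeddings of $S^1\times S^1\times D^6$ into a closed $2$-connected $8$-manifold $M$. After twisting some of them, the result of the round surgeries along all $\varphi_j$ is diffeomorphic to $M\,\#\,M_{a,a}$.
\end{Lem}

\begin{proof}
Any two embeddings of a union of $2$-tori in $M$ are homotopic, and hence isotopic by general position. We may therefore place the core tori in disjoint balls, in any position we like. So it is enough to treat a single embedding $\varphi$ into
\[
S^8=(S^1\times D^7)\cup(D^2\times S^6)
\]
with core $(\theta,t)\mapsto(t,\ell(\theta))$, where $\ell$ is a round circle about the origin in $D^7\cap(\RR^2\times\{0\})$.

Ordinary surgery on $\ell$ with its standard framing turns $D^7$ into the complement $Q$ of an open ball in $S^2\times S^5$. Let $\varphi_0$ be the embedding given by this framing, constant in $t$. Reflecting $D^6$ does not affect the surgery. By uniqueness of tubular neighbourhoods, we may thus assume that $\varphi$ differs from $\varphi_0$ by a map $S^1\times S^1\to\SO(6)$. As $\pi_2(\SO(6))=0$, this map is determined up to homotopy by its restrictions to the two circles. After twisting $\varphi$ if necessary, we may assume that it is $(\theta,t)\mapsto R_t$, where $R$ is a loop of rotations of $\{0\}\times\RR^5$.

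The diffeomorphism $(t,p)\mapsto(t,R_tp)$ of $S^1\times D^7$ carries $\varphi_0$ to $\varphi$. Hence $S^8_\varphi$ is the union of $S^1\times Q$ and $D^2\times S^6$, glued by a loop in $\SO(7)$. The non-trivial class of such loops is realised on $\partial Q$ by a circle action on $Q$: rotate the factor $S^2$, and centre the removed ball at a fixed point. So, up to isotopy, the gluing map extends over $S^1\times Q$, and
\[
S^8_\varphi\cong(S^1\times Q)\cup_{\mathrm{id}}(D^2\times S^6)=\partial(D^2\times Q).
\]

Now $Q$ consists of a ball, a $2$-handle and a $5$-handle, which taken separately give $S^2\times D^5$ and $D^2\times S^5$. In $D^2\times Q$ the attaching spheres are a circle and a standard $4$-sphere in $S^8$. The complement of the latter is simply connected, so the two can be separated by an isotopy. Thus $D^2\times Q$ is the boundary connected sum of $S^2\times D^7$ and $D^4\times S^5$, and its boundary is $M_{1,1}$.
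\end{proof}

The action of $\CC^*$ on $\CC^4$ given by
\[
\lambda\cdot(w,x,y,z)=(\lambda w,\lambda x,\lambda^3y,\lambda^2z)
\]
preserves $\DD_{st}$. So the Hopf manifold $N_0=(\CC^4\setminus\{0\})/\langle2\rangle$ is an Engel manifold, on which the elliptic curve $\CC^*/\langle2\rangle$ acts by automorphisms. For $j=0,\dots,a$ consider the orbits
\[
C_j=\{(6j\lambda,\ \lambda,\ j\lambda^3,\ 3j\lambda^2):\lambda\in\CC^*\}/\langle2\rangle.
\]
They are disjoint, and tangent to $\DD_{st}$ but not to $\WW_{st}$. They lie in $\{x\neq0\}$, which is equivariantly biholomorphic to $(\CC^*/\langle2\rangle)\times\CC^3$. By lemma \ref{normal} they are standard.

The map $(t,p)\mapsto2^t\cdot p$ is a diffeomorphism from $S^1\times S^7$ to $N_0$. Under it, $C_0$ is the product of $S^1$ with a great circle, and the complement of a tubular neighbourhood of $C_0$ is $S^1\times D^2\times S^5$. Let $N_1$ be the result of a surgery along $(C_0,\mu)$, where $\mu$ is the class of the first factor $S^1$. By proposition \ref{surgery}(2) and uniqueness of tubular neighbourhoods,
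\[
N_1\cong(S^1\times D^2\times S^5)\cup(D^2\times S^1\times S^5),
\]
with a gluing map which covers a diffeomorphism of the boundary tori and is orthogonal on the fibres $S^5$. The meridians of the two solid tori form a basis of $H_1(C_0;\ZZ)$, so the union of these solid tori is $S^3$. Hence $N_1$ is a linear $S^5$-bundle over $S^3$. Since $\pi_2(\SO(6))=0$, it is diffeomorphic to $S^3\times S^5$.

The curves $C_1,\dots,C_a$ are still standard in $N_1$. Perform a surgery along each of them, using any primitive loop. By proposition \ref{surgery}(2), the twists required in lemma \ref{sum} can be realised by choosing each order to be $1$ or $2$. The resulting Engel manifold is diffeomorphic to $(S^3\times S^5)\,\#\,M_{a,a}=M_{a,a+1}$. \qed

\begin{Rem}
The surgery also applies to Cartan prolongations. A Kummer surface $S$ of product type contains an open set $(\CC/P)\times D$, where $D$ is a disc; call the coordinates $(x,y)$. The prolongation of the contact manifold $\PP(TS)$ is simply connected. It contains the space of $2$-jets of local functions $y(x)$ with values in $D$, and hence a standard curve. After a surgery along this curve, the characteristic leaves in a dense open set are still copies of $\CC\PP^1$, while $H$ contains leaves isomorphic to $\CC$. So a simply connected closed Engel manifold whose generic characteristic leaf is rational need not be a Cartan prolongation.
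\end{Rem}

\subsection{Proof of theorem \ref{main3}}
Regard $p\in\CC^2$ as a column vector and $A\in\CC^3$ as a symmetric $2\times2$ matrix. Consider the $\CC^2$-valued $1$-form
\[
\theta=(\theta_1,\theta_2)^T=(dA)\,p-\tau A\,dp.
\]
It has rank $2$ at every point, because $p\neq0$. The action of $t\in\CC$ multiplies it by $e^{(1+\tau)t}$, and it vanishes on the generator $(p,\tau A)$ of the action. So $\ker\theta$ descends to a holomorphic plane field $\DD_\tau$ on the quotient.

The slices $\{p_1=1\}$ and $\{p_2=1\}$ are transverse to the orbits, and every orbit meets one of them. By symmetry it suffices to check the Engel condition on the second. There write $p=(x,1)^T$ and put
\[
y=A_{11}x^2+2A_{12}x+A_{22},\qquad z=(\tau+2)(A_{11}x+A_{12}),\qquad w=(\tau+1)(\tau+2)A_{11}.
\]
Since $\tau\neq-1,-2$, the functions $(w,x,y,z)$ are coordinates on the slice. From
\[
\theta_1=x\,dA_{11}+dA_{12}-\tau A_{11}\,dx,\qquad\theta_2=x\,dA_{12}+dA_{22}-\tau A_{12}\,dx
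\]
we obtain
\[
x\theta_1+\theta_2=dy-z\,dx,\qquad(\tau+2)\theta_1=dz-w\,dx.
\]
Thus $\DD_\tau=\DD_{st}$ in these coordinates, and $\DD_\tau$ is an Engel structure. \qed

\end{document}
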